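# First-Order Separability of Vector Addition Systems is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of *first-order separability* asks whether two given languages can be told apart by a sentence of first-order logic, or equivalently by a star-free language. It is decidable for regular languages and undecidable for context-free languages. For vector addition systems with states (VASS), separability by arbitrary regular languages was recently shown decidable. That proof uses closure of the separators under rational transductions, which fails for star-free languages.

We prove that first-order separability is decidable for VASS reachability languages, even for any finite number of input languages. This follows from two reductions that apply to every variety of separators containing the finite languages and closed under concatenation: (i) separability of VASS reduces to separability of integer VASS, and (ii) if the variety has finite exponent, separability of integer VASS reduces to separability of regular languages.

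## 1 Introduction

Safety of a system whose components have languages $L_1,\dots,L_m$ often amounts to emptiness of $L_1\cap\dots\cap L_m$. *Separability* asks for a simple reason for this emptiness. For a class $\mathcal S$ of separators, the languages are *$\mathcal S$-separable* if there are $S_i\supseteq L_i$ in $\mathcal S$ with $S_1\cap\dots\cap S_m=\emptyset$. For $m=2$ and $\mathcal S$ closed under complement, this says that some member of $\mathcal S$ includes $L_1$ and avoids $L_2$.

Separability has been studied along two lines. In the first, the inputs are regular and $\mathcal S$ is a subclass of the regular languages. The central example is the class of star-free languages, which are the languages definable in first-order logic $\mathrm{FO}[<]$ [19, 24]. Its separability problem is decidable by a theorem of Henckell [10] (see also [1, 22, 23]). Van Gool and Steinberg extended this to the varieties determined by groups [8].

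In the second line, the inputs are infinite-state systems and every regular language may serve as a separator. Decidability was established for one-counter nets [4], integer VASS [3], and a VASS against a member of either class [7]. Keskin and Meyer then settled the case of two VASS [13]. Recent work treats bidirected VASS [20].

Much less is known when the inputs are infinite-state *and* the separators are restricted. General decidability results exist for piecewise testable languages and their relatives [5, 27], where the two inputs can be analysed separately. First-order separability is undecidable for context-free languages [11], and even for visibly pushdown languages [14].

Nor can one hope for a generic reduction to intersection emptiness. Thinniyam and Zetzsche [26] showed that regular separability and intersection emptiness are independent problems for full trios. Their undecidable instances are separated either by a finite language or by no regular language, so they rule out such a reduction for first-order separability as well.

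This leaves the question: *Can the two lines be combined for VASS?* We are not aware of an earlier answer, even for one-counter nets or integer VASS. Two examples show how counters and first-order logic interact.

- The languages $\{\mathtt a^n\mathtt b^n\mid n\in\mathbb N\}$ and $\{\mathtt a^n\mathtt b^{n+1}\mid n\in\mathbb N\}$ have a regular separator, but no star-free one.
- The languages $((\mathtt{aa})^*\mathtt b)^+$ and $(\mathtt a(\mathtt{aa})^*\mathtt b)^+$ have no star-free separator either. Now restrict the first to words with exactly twice as many $\mathtt a$'s as $\mathtt b$'s. Then each of its words has a block of $\mathtt a$'s of length $0$ or $2$, and this first-order property separates the two.

**Contribution.** We answer the question positively.

**Theorem 1.1.** *Given VASS languages $L_1,\dots,L_m$, it is decidable whether they are separable by star-free languages. If they are, separators can be computed.*

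The theorem follows from two general reductions. For every variety closed under concatenation and containing the finite languages, separability of VASS reduces to that of integer VASS (Theorem 4.1). If the variety has finite exponent, it reduces further to separability of regular languages (Theorem 5.1). Thus for VASS and these separators, there is a positive counterpart to [26]: the only decision procedures needed are VASS emptiness and separability of regular languages.

Several ingredients are borrowed. We combine two semi-algorithms, as in Leroux's approach to reachability [17]. The pumping in Section 4 follows Karp and Miller [12] and the decomposition of Mayr, Kosaraju and Lambert [18, 15, 16]. Reducing separability of VASS to that of integer VASS is the strategy of [13]. Lemma 3.1 is a version of a known factorization property of profinite words [2, 9].

The new difficulty is that indistinguishable words need not label a common path in a product automaton. Lemmas 3.2, 4.6 and 5.3 overcome this.

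## 2 Preliminaries

A *concatenation variety* $\mathcal S$ assigns to each alphabet a class of regular languages that contains the finite languages and is closed under Boolean operations, quotients by words and concatenation. It must also be closed under inverse morphisms. It has *finite exponent* if there is an $e\ge1$ such that every $S\in\mathcal S$ has a $T$ with
$$xw^{T+e}y\in S\iff xw^Ty\in S\qquad\text{for all words }x,w,y.$$
The regular languages $\mathsf{REG}$ form a concatenation variety. So do the star-free languages $\mathsf{SF}$, which have finite exponent with $e=1$ [24].

**Problem 2.1 (Separability).** For a language class $\mathcal C$, the problem $\mathsf{Sep}(\mathcal S,\mathcal C)$ is the following.

- **Input:** Languages $L_1,\dots,L_m\in\mathcal C$ over an alphabet $\Sigma$, with $m\geq2$.
- **Question:** Are there $S_i\in\mathcal S$ with $L_i\subseteq S_i$ and $S_1\cap\dots\cap S_m=\emptyset$?

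By closure under inverse morphisms, enlarging $\Sigma$ does not change the answer. We assume that $\Sigma$ contains a letter $\#$ not used by the inputs.

For regular inputs, Problem 2.1 is an instance of computing pointlike sets [1, 23]. Henckell's theorem therefore takes the following form.

**Theorem 2.2 ([10]).** $\mathsf{Sep}(\mathsf{SF},\mathsf{REG})$ *is decidable.*

A *graph* is a finite directed multigraph with edge labels in $\Sigma\cup\{\varepsilon\}$. A *cycle* is any closed path. A *VASS* of dimension $d$ is a graph with an initial and a final state whose edges also carry *effects* in $\mathbb Z^d$. The effect $\Delta(\pi)$ of a path $\pi$ is the sum of the effects of its edges.

A *$\mathbb Z$-run* is a path from the initial to the final state with effect $0$. It is a *run* if all its prefixes have effects in $\mathbb N^d$. The label languages of runs form the class $\mathsf{VASS}$, and those of $\mathbb Z$-runs form the class $\mathsf{ZVASS}$. The inclusions $\mathsf{REG}\subseteq\mathsf{ZVASS}\subseteq\mathsf{VASS}$ are effective. The class $\mathsf{VASS}$ is effectively closed under intersection with regular languages and has decidable emptiness [18, 15].

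Fix a concatenation variety $\mathcal S$ for the rest of the paper.

**Lemma 2.3.** *If $\mathsf{Sep}(\mathcal S,\mathsf{REG})$ is decidable, then $\mathcal S$-separability of VASS languages is semi-decidable, by a procedure that outputs separators.*

*Proof.* Enumerate tuples of regular languages $S_i$ with empty intersection. We have $S_i\in\mathcal S$ if and only if $S_i$ is separable from its complement. The inclusion $L_i\subseteq S_i$ is an instance of VASS emptiness. ∎

It remains to certify *in*separability. Enumerate the languages of $\mathcal S$ over $\Sigma$. Write $u\equiv_k v$ if $u$ and $v$ are syntactically equivalent for each of the first $k$ of them. These relations occur only in proofs and are never computed.

**Lemma 2.4.**

1. *Each $\equiv_k$ is a congruence of finite index, refined by $\equiv_{k+1}$. A language is in $\mathcal S$ if and only if it is a union of $\equiv_k$-classes for some $k$.*
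2. *For every $k$ there is a $k'$ such that $u_1u_2\equiv_{k'}v$ implies $v=v_1v_2$ with $u_1\equiv_kv_1$ and $u_2\equiv_kv_2$.*
3. *$L_1,\dots,L_m$ are inseparable if and only if, for every $k$, there are pairwise $\equiv_k$-equivalent words $w_i\in L_i$.*

*Proof.* Each $\equiv_k$-class is a finite Boolean combination of quotients of languages in $\mathcal S$, which gives (1). For (2), the finitely many products of two $\equiv_k$-classes belong to $\mathcal S$, so all of them are unions of $\equiv_{k'}$-classes for some $k'$. For (3), take for $S_i$ the union of the $\equiv_k$-classes that meet $L_i$. ∎

## 3 Limit paths

Fix $m$ graphs, whose indices we call *sides*. A *joint state* or *joint path* is a tuple of states or paths, one per side. Joint paths are concatenated componentwise. A *$k$-path* is a joint path whose labels are pairwise $\equiv_k$-equivalent. It is a *$k$-loop* if its source equals its target.

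Fix a non-principal ultrafilter on $\mathbb N$. A property holds for *almost all* $n$ if it holds on a set in the ultrafilter. A sequence of vectors is *bounded* if one constant bounds its norm for almost all $n$. A bounded integer sequence is constant for almost all $n$. An unbounded sequence exceeds each given constant for almost all $n$.

**Definition.** A *limit path* is a sequence $\pi=(\pi^{(n)})_n$ of joint paths such that, for every $k$, the joint path $\pi^{(n)}$ is a $k$-path for almost all $n$. A *factorization* of $\pi$ writes it as a concatenation of a fixed finite number of limit paths.

We usually suppress $n$ and read statements about limit paths as holding for almost all $n$. In this sense, a limit path has a definite source and target. It is a *limit loop* if the two coincide. A quantity is *bounded on $\pi$* if the maximum of its norm along $\pi^{(n)}$ is bounded.

**Lemma 3.1 (Cutting).** *Let $\pi$ be a limit path. For each $n$, choose a fixed number of positions in the components of $\pi^{(n)}$. Then $\pi$ has a factorization that cuts at all these positions, and possibly at others.*

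*Proof.* By iteration, it suffices to treat one position, which splits the label on its side into $u_1u_2$. For each $n$, take the largest $k\le n$ for which all other components can be split into two parts with labels $\equiv_k$-equivalent to $u_1$ and $u_2$, and split them in this way. By Lemma 2.4(2), this $k$ exceeds each constant for almost all $n$. ∎

A limit path is *short* if each component has at most one edge. It is *reversible* if, for every $k$, some $k$-path leads from its target back to its source.

In a single graph, every path splits into boundedly many edges and cycles. This fails for limit paths. For example, first-order logic does not distinguish $\mathtt a^{2n}$ from $\mathtt a^{2n+1}$ in the limit. If both sides count modulo $2$, then every factorization of this pair has a long factor that is not a loop. The next lemma is the substitute we need.

**Lemma 3.2 (Return).** *Every limit path has a factorization into short and reversible factors.*

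*Proof.* Call a limit path *settled* if it has such a factorization. Products of settled limit paths are settled.

Suppose first that the label of $\pi$ on some side has length at most one. As $\mathcal S$ contains the finite languages, all sides then have the same label. Each component is a product of boundedly many single edges and $\varepsilon$-labelled cycles. Let the sides traverse their $\varepsilon$-labelled parts one at a time while the others stay idle, and let them read the letter, if there is one, together. Every resulting factor is short or a loop, so $\pi$ is settled.

For the general case, fix $k$ so large that whenever a $k$-path leads from $s$ to $t$, so does a $k'$-path for every $k'$. This is possible because there are finitely many joint states. The *type* of a word or path is its image in the finite monoid $M=\Sigma^*/{\equiv_k}$. Write $g\le g'$ if $g\in Mg'M$, and $g\sim g'$ if $g\le g'\le g$. We use the standard *stability* of finite monoids: $ab\sim b$ implies $b\in Mab$, and $ab\sim a$ implies $a\in abM$.

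Let $\pi$ have type $g_0$. Call a word *light* if its type $g$ satisfies $g\ge g_0$ and $g\not\sim g_0$. By induction on the number of elements above $g_0$, limit paths with light labels are settled.

Simon's factorization forest theorem [25] implies that, for a morphism into a finite semigroup, every word is a product of boundedly many letters and factors with idempotent image. Apply this to the morphism that sends a path to its source, type and target, and sends non-paths to a zero. Each component of $\pi$ becomes a product of boundedly many single edges and cycles of idempotent type. Cut $\pi$ at all these positions, and let $\tau$ be a resulting factor, of type $g$.

If the labels of $\tau$ are light, or some component has at most one edge, then $\tau$ is settled. Otherwise $g\sim g_0$, and each component $\tau_i$ lies within a cycle $\alpha_i\tau_i\beta_i$ of $\pi_i$ with idempotent type $f_i=a_igb_i$. Here $a_i$ and $b_i$ are the types of $\alpha_i$ and $\beta_i$. Since $g_0\le f_i\le g$, we have $f_i\sim g$. Stability yields $a',b'$ with $a'a_ig=g=gb_ib'$. Hence
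$$g\,b_ia_i\,g=a'f_if_ib'=a'f_ib'=g.\tag{1}$$

Let $w$ be the label of $\tau_1$. Let $x$ be its shortest prefix and $z$ its shortest suffix that are not light. Each of $x$ and $z$ is empty or consists of a light word and one letter. If they overlap, then $w$ is $x$ followed by a light word, and cutting shows that $\tau$ is settled.

Otherwise $w=xuz$. Cut $\tau=\xi\upsilon\zeta$ accordingly. The factors $\xi$ and $\zeta$ are settled. By stability, $z$ has type $cg$ and $x$ has type $gc'$ for some $c,c'\in M$. For each side $i$, the path $\zeta_i\beta_i\alpha_i\xi_i$ leads from the target of $\upsilon_i$ to its source. By (1), its type is
$$cg\,b_ia_i\,gc'=cgc',$$
which does not depend on $i$. These paths form a $k$-path, so $\upsilon$ is reversible by the choice of $k$. ∎

**Charts.** Now let the graphs be VASS of dimensions $d_1,\dots,d_m$, and let $\sigma$ be a limit path. The rational linear forms that are bounded on the prefix effects of $\sigma_i$ form a vector space. Let $U_i(\sigma)\subseteq\mathbb Q^{d_i}$ be their common kernel. Thus a rational form vanishes on $U_i(\sigma)$ if and only if it is bounded on $\sigma$.

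A *chart* for $\sigma$ consists of graphs $G_1,\dots,G_m$ and a lift of $\sigma$ to them. The states and edges of $G_i$ are copies of those of the $i$-th VASS, with the same incidence, labels and effects. We require:

**(C1)** Two paths in $G_i$ with the same source and the same target have the same effect modulo $U_i(\sigma)$.

In particular, cycles in $G_i$ have effects in $U_i(\sigma)$.

Charts exist. Take an integer matrix $P$ with kernel $U_i(\sigma)$, and record in the state the value of $P$ on the effect of the prefix read so far. This value is bounded on $\sigma$, so finitely many states suffice.

## 4 From VASS to Integer VASS

**Theorem 4.1.** *For every concatenation variety $\mathcal S$, the problem $\mathsf{Sep}(\mathcal S,\mathsf{VASS})$ is decidable if and only if $\mathsf{Sep}(\mathcal S,\mathsf{ZVASS})$ is decidable.*

The reduction preserves the number $m$ of languages. For $\mathcal S=\mathsf{REG}$ and $m=2$, together with [3], it recovers the decidability result of [13], though not its complexity bound.

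Only the "if" direction needs proof. By Lemma 2.3, it suffices to semi-decide inseparability. Fix VASS with languages $L_1,\dots,L_m$, and let $C$ be the disjoint union of their counters. The effect of a joint path is a vector in $\mathbb Z^C$.

**Schemes.** Given $D\in\mathbb N$, a joint path is *safe from $x$* for a counter $j$ if that counter never becomes negative when it starts at $x$ and any excess over $D$ is discarded after each step. This is a regular property of the component to which $j$ belongs. It implies that the true counter stays non-negative from every starting value at least $x$. *Backward safety* is the same property for the reversed path with negated effects.

A *scheme* consists of:

- a number $D$;
- joint states $s_0,\dots,s_p$, where $s_0$ is initial and $s_p$ is final;
- vectors $x_0,\dots,x_p\in(\{0,\dots,D\}\cup\{\omega\})^C$ with $x_0=x_p=0$;
- a marking of each $r\in[1,p]$ as *plain* or *repeated*, with $s_{r-1}=s_r$ for repeated $r$.

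Consider $k$-paths $\pi_r$ from $s_{r-1}$ to $s_r$, which we call *blocks*. Let $b_r$ be the total effect of the plain blocks among $\pi_1,\dots,\pi_r$, and $h_r$ that of the repeated ones. The blocks form a *$k$-instance* of the scheme if the following hold for all $r$ and all counters $j$.

**(I1)** If $x_r(j)\ne\omega$, then $b_r(j)=x_r(j)$ and $h_r(j)=0$. If $x_r(j)=\omega$, then $h_r(j)>0$.

**(I2)** One of the following holds:

- $x_{r-1}(j)=x_r(j)=\omega$;
- $x_{r-1}(j)\neq\omega$, and $\pi_r$ is safe from $x_{r-1}(j)$ for $j$;
- $x_r(j)\ne\omega$, and $\pi_r$ is backward safe from $x_r(j)$ for $j$.

A scheme is *valid* if it has a $k$-instance for every $k$.

**Lemma 4.2.** *Validity of a scheme reduces to the complement of $\mathsf{Sep}(\mathcal S,\mathsf{ZVASS})$.*

*Proof.* Let $K_i$ be the set of words $w_1\#\cdots\#w_p$ in which $w_1,\dots,w_p$ label paths on side $i$, between the prescribed states, that satisfy (I1) and (I2) for the counters of that side. Condition (I2) is regular. Condition (I1) compares linear functions of the paths with constants. Hence $K_i$ is effectively in $\mathsf{ZVASS}$.

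A $k$-instance yields $\equiv_k$-equivalent words in $K_1,\dots,K_m$. Conversely, apply Lemma 2.4(2) repeatedly, using $\{\#\}\in\mathcal S$. For large $k'$, it shows that $\equiv_{k'}$-equivalent words in the $K_i$ have $\equiv_k$-equivalent factors between corresponding $\#$'s. They therefore yield a $k$-instance. So the scheme is valid if and only if $K_1,\dots,K_m$ are inseparable. ∎

**Lemma 4.3.** *If there is a valid scheme, then $L_1,\dots,L_m$ are inseparable.*

*Proof.* Concatenate the blocks of a $k$-instance, taking each repeated block $N$ times. This is a $k$-path with effect $0$. The counter values after block $r$ are $b_r+Nh_r$.

Consider a counter $j$ during block $r$. In the first case of (I2), its values at both ends grow linearly with $N$. Its values between consecutive copies of $\pi_r$ lie between these two. So it stays non-negative for large $N$.

In the second case, the counter starts at $x_{r-1}(j)$ and stays non-negative during the first copy. If the block is repeated, each copy changes it by $h_r(j)-h_{r-1}(j)=h_r(j)\ge0$, so it stays non-negative during the later copies too. The third case is symmetric.

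For large $N$, all components are therefore runs, and Lemma 2.4(3) applies. ∎

**Decomposing a limit run.** Assume from now on that $L_1,\dots,L_m$ are inseparable. By Lemma 2.4(3), there is a limit path $\pi$ whose components are runs. We call its factors *segments*. Along a segment, every counter has its actual value from $\pi$.

For a segment $\sigma$, let $B(\sigma)$ be the set of counters bounded on $\sigma$, and let $U(\sigma)=\prod_iU_i(\sigma)\subseteq\mathbb Q^C$. We also record the counters in $B(\sigma)$ in the states of charts. A chart for a segment thus satisfies one more condition.

**(C2)** Every counter in $B(\sigma)$ has a value in $\mathbb N$ at each state of its side. Edges change this value by their effect, and along $\sigma$ it is the actual value.

**Lemma 4.4.** *The limit path $\pi$ has a factorization into segments each of which is short, or is reversible in a chart for that segment.*

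*Proof.* We prove this for every segment $\sigma$, by induction on $\dim U(\sigma)$. Lift $\sigma$ to a chart and apply Lemma 3.2 there. Let $\sigma'$ be a reversible factor. Then $U(\sigma')\subseteq U(\sigma)$. If the inclusion is strict, apply the induction hypothesis to $\sigma'$.

Suppose $U(\sigma')=U(\sigma)$. If a counter is bounded on $\sigma'$, its coordinate vanishes on $U(\sigma)$. It then varies only boundedly on $\sigma$, and so it is bounded on $\sigma$. Thus $B(\sigma')=B(\sigma)$, and the chart for $\sigma$ is also a chart for $\sigma'$. ∎

Fix such a factorization $\pi=\sigma_1\cdots\sigma_R$. Call its non-short segments *long*, and fix for each a chart in which it is reversible. Let $u_r$ be the sequence of counter valuations after $\sigma_1\cdots\sigma_r$.

The next lemma finds loops that make the unbounded counters large.

**Lemma 4.5.** *Let $\sigma$ be a long segment, and let $J_0$ be the set of counters that are unbounded at its source. There are a factorization $\sigma=\alpha_1\cdots\alpha_t\alpha_*$ and sets $J_0\subsetneq\dots\subsetneq J_t=C\setminus B(\sigma)$ such that, for each $\ell\in[1,t]$:*

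1. *the counters outside $J_{\ell-1}$ are bounded on $\alpha_1\cdots\alpha_\ell$;*
2. *$\alpha_\ell$ ends with a limit loop $y_\ell$ of the chart, whose effect is positive on $J_\ell\setminus J_{\ell-1}$ and zero outside $J_\ell$.*

*Proof.* Suppose $\alpha_1,\dots,\alpha_{\ell-1}$ have been chosen and $J_{\ell-1}\ne C\setminus B(\sigma)$. Call the counters outside $J_{\ell-1}$ *watched*. They are bounded so far, and one of them is unbounded on the remainder $\sigma'$.

Let $E$ exceed the watched values at the source of $\sigma'$. We claim that $\sigma'$ has a prefix on which all watched counters are bounded and at whose end one of them exceeds $E$.

Start with $\tau=\sigma'$. While some side has a watched counter that is unbounded on $\tau$, cut $\tau$ at the first position of that side where a watched counter exceeds $E$, and keep the prefix. The watched counters of that side are bounded from then on. The process therefore ends after at least one and at most $m$ rounds, and it yields the claimed prefix.

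What remains of $\sigma'$ still has an unbounded watched counter. We can thus repeat the claim indefinitely with growing $E$. This gives successive cut points whose vectors of watched values are pairwise distinct constants. By Dickson's lemma, two cut points have the same joint state in the chart, with the earlier vector componentwise at most the later one.

Let $y_\ell$ be the factor between these two points, and let $\alpha_\ell$ end where $y_\ell$ ends. Obtain $J_\ell$ by adding to $J_{\ell-1}$ the watched counters that $y_\ell$ increases. By (C2), none of these is in $B(\sigma)$. ∎

The effects of such loops must be cancelled. The next lemma does so by modifying each side separately, without changing any $\equiv_k$-class.

**Lemma 4.6 (Balancing).** *Let $k\in\mathbb N$, and let $v_r\in U(\sigma_r)$ be an integer vector for each long segment $\sigma_r$. There is a $c\ge1$ such that, for all sufficiently large $N$, there are $k$-loops $\mu_r$ at the source of $\sigma_r$ in its chart with the following property. For every $r$ and every counter $j$, the $j$-th entry of*
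$$\sum_{r'\le r,\ \sigma_{r'}\text{ long}}\bigl(c\,v_{r'}+\Delta(\mu_{r'})\bigr)$$
*is $0$ if $u_r(j)$ is bounded, and is at least $N$ otherwise.*

*Proof.* Let $M=\Sigma^*/{\equiv_k}$. For each long segment and each side, take the product of the chart graph with $M$, where the second coordinate records the type of the label read so far. Lift the segment to this product, starting from $1\in M$. Call an edge of the product *frequent* if its number of occurrences in the lift is unbounded.

Almost all $n$ agree on the short segments, the endpoints of the lifts, the numbers of occurrences of non-frequent edges, and the bounded entries of the $u_r$. Among these indices, choose $n$ so that each long $\sigma_r^{(n)}$ is a $k$-path using all its frequent edges. Then choose $n'$ so that all frequent edge counts and all unbounded entries of the $u_r$ are strictly larger at $n'$ than at $n$.

Let $\delta_r$ be the edge counts of the lift of $\sigma_r^{(n')}$ minus those of $\sigma_r^{(n)}$. On each side, $\delta_r$ is a *circulation*: inflow equals outflow at every state. It is positive on the frequent edges and zero elsewhere. Moreover,
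$$\sum_{r'\le r,\ \sigma_{r'}\text{ long}}\Delta(\delta_{r'})=u_r^{(n')}-u_r^{(n)}.\tag{2}$$
This vector is zero on the bounded entries of $u_r$ and positive on the others.

Next, every vector in $U_i(\sigma_r)$ is the effect of a rational, possibly negative, circulation on the frequent edges. To see this, let a linear form vanish on the effects of all such circulations. Every prefix of the lift decomposes into a simple path and simple cycles. Only boundedly many of these cycles contain a non-frequent edge. The form is therefore bounded on $\sigma_r$, and so it vanishes on $U_i(\sigma_r)$.

Let $Y_r$ be $\sigma_r^{(n)}$ followed by a $k$-path in the chart back to its source. By (C1), $\Delta(Y_r)\in U(\sigma_r)$. Clearing denominators, we find $c\ge1$ and integer circulations $\theta_r$ on the frequent edges with
$$\Delta(\theta_r)=-c\,v_r-c\,\Delta(Y_r).$$

For large $N$, the circulation $\theta_r+N\delta_r$ is non-negative. On each side it is then a sum of cycles of frequent edges. Splice these cycles into the lift of the first copy of $\sigma_r^{(n)}$ in $Y_r^c$. This is possible because that lift uses every frequent edge. Its endpoints do not change, so no label changes its $\equiv_k$-class.

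The result is a $k$-loop $\mu_r$ with $c\,v_r+\Delta(\mu_r)=N\Delta(\delta_r)$. Equation (2) completes the proof. ∎

**Lemma 4.7.** *If $L_1,\dots,L_m$ are inseparable, then there is a valid scheme.*

*Proof.* For each long segment $\sigma_r$, take the factorization $\alpha_1\cdots\alpha_t\alpha_*$, the loops $y_\ell$ and the sets $J_\ell$ from Lemma 4.5. We omit the index $r$ on these objects.

The mirror image of that lemma gives a factorization $\sigma_r=\beta_*\beta_{t'}\cdots\beta_1$ and sets $J'_0\subsetneq\dots\subsetneq J'_{t'}=C\setminus B(\sigma_r)$. Here $J'_0$ consists of the counters unbounded at the target. The counters outside $J'_{\ell-1}$ are bounded on $\beta_\ell\cdots\beta_1$. Each $\beta_\ell$ begins with a limit loop $z_\ell$, whose effect is negative on $J'_\ell\setminus J'_{\ell-1}$ and zero outside $J'_\ell$.

*The blocks.* Fix $k$. Choose an index $n$ at which all these limit paths are $k$-paths with the stated properties, and let the symbols now denote their $n$-th members. Let $\rho_r$ be a $k$-path in the chart from the target of $\sigma_r$ to its source, and put $Y_r=\sigma_r\rho_r$. Let $A$ be an integer exceeding the absolute value of every entry of every $\Delta(y_\ell)$ and $\Delta(z_\ell)$.

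We apply Lemma 4.6 twice. For $v_r=\Delta(Y_r)$, it yields a number $c'$ and loops $\mu'_r$. For
$$v_r=\sum_{\ell=1}^tA^{t-\ell}\Delta(y_\ell)+\sum_{\ell=1}^{t'}A^{t'-\ell}\Delta(z_\ell),$$
it yields a number $c$ and loops $\mu_r$. In this second application, choose $N$ larger than $c$ times the sum of the norms of all terms in all $v_r$. Put $\hat y_\ell=y_\ell^{\,cA^{t-\ell}}$ and $\hat z_\ell=z_\ell^{\,cA^{t'-\ell}}$.

Each short segment becomes one plain block. Each long segment becomes the following list, in which brackets mark the repeated blocks:
$$\alpha_1,[\hat y_1],\dots,\alpha_t,[\hat y_t],\quad\alpha_*\rho_r,\ [\mu_r],\ Y_r^{c'-1}\mu'_r\beta_*,\quad[\hat z_{t'}],\beta_{t'},\dots,[\hat z_1],\beta_1.$$
We call these three groups the first part, the middle and the last part.

*The scheme.* Its joint states are the endpoints of the blocks. Its vectors are as follows.

- At segment boundaries, bounded counters get their values and the others get $\omega$.
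- At both ends of $\alpha_\ell$, the counters in $J_{\ell-1}$ get $\omega$ and the others get their actual values. The same applies to $\beta_\ell$ with $J'_{\ell-1}$.
- At the ends of the middle blocks, the counters outside $B(\sigma_r)$ get $\omega$ and the others get the values given by (C2).

These prescriptions agree where they overlap. Let $D$ be twice a common bound for the values in (C2), for the counters outside $J_{\ell-1}$ on $\alpha_\ell$, for those outside $J'_{\ell-1}$ on $\beta_\ell$, and for the bounded counters on short segments. None of these data depends on $k$.

*Condition (I1).* The plain blocks of a long segment concatenate to $Y_r^{c'}\mu'_r\sigma_r$. Its repeated blocks have total effect $cv_r+\Delta(\mu_r)$. Hence (I1) holds at segment boundaries by the two applications of Lemma 4.6. There, $h(j)\ge N$ for every $\omega$-entry.

At a boundary in the first part, there are three cases.

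- A counter with a finite entry also has a finite entry at the source of $\sigma_r$. Since then, the plain blocks have followed $\sigma_r$, and the repeated blocks have had no effect on it.
- For a counter in $J_0$, the value of $h$ is at least $N$ at the source, and less than $N$ has been lost.
- For a counter in $J_\ell\setminus J_{\ell-1}$, the value of $h$ is zero before $\hat y_\ell$ and gains at least $cA^{t-\ell}$ there. In the rest of the first part it loses at most $c(A-1)(A^{t-\ell-1}+\dots+1)<cA^{t-\ell}$.

The last part is symmetric, starting from the target of $\sigma_r$. In the middle, plain blocks do not change $h$. So outside $B(\sigma_r)$, the vector $h$ is positive both before and after $[\mu_r]$. For counters in $B(\sigma_r)$, condition (I1) follows from (C2).

*Condition (I2).* On short segments and on the $\alpha_\ell$ and $\beta_\ell$, the counters with finite entries take their actual values, which lie in $[0,D]$. In the middle blocks, they stay in $[0,D]$ by (C2).

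Consider $[\hat y_\ell]$ and a counter $j\notin J_{\ell-1}$. Its entry $x$ before this block is its actual value at the end of $y_\ell$. That is at least its actual value at the start of $y_\ell$. Started from $x$, the loop $y_\ell$ therefore stays in $[0,D]$ and ends at a value at least $x$. By monotonicity, every power of $y_\ell$ is safe from $x$. The blocks $[\hat z_\ell]$ are backward safe for the same reason. All remaining entries are $\omega$ at both ends of their block.

The scheme thus has a $k$-instance for every $k$. ∎

By Lemmas 4.2, 4.3 and 4.7, we can semi-decide inseparability by enumerating schemes. With Lemma 2.3, this proves Theorem 4.1.

## 5 From Integer VASS to Regular Languages

**Theorem 5.1.** *For every concatenation variety $\mathcal S$ of finite exponent, the problem $\mathsf{Sep}(\mathcal S,\mathsf{ZVASS})$ is decidable if and only if $\mathsf{Sep}(\mathcal S,\mathsf{REG})$ is decidable.*

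Again it suffices to semi-decide inseparability. Fix $e$ as in the definition of finite exponent. For every $k$, there is then a $T$ with $w^{T+e}\equiv_kw^T$ for all words $w$. Let $L_1,\dots,L_m$ be the languages of $\mathbb Z$-runs of the given VASS.

**Certificates.** A *bundle* from $s$ to $t$ is a tuple of regular sets of paths, the $i$-th consisting of paths from $s_i$ to $t_i$, whose product contains a $k$-path for every $k$. We call the members of the $i$-th set its *$i$-paths*. By Lemma 2.4(3), whether a tuple is a bundle can be decided using $\mathsf{Sep}(\mathcal S,\mathsf{REG})$.

A *certificate* contains bundles $X_1,\dots,X_p$ that lead from the initial to the final joint state through $s_0,\dots,s_p$. It also contains finitely many *loop bundles*, each leading from some $s_r$ to itself. Finally, for each side $i$ it contains a number $\nu\ge1$, subspaces $0=W_0\subseteq\dots\subseteq W_t$ of $\mathbb Q^{d_i}$, and finite sets $A_1,\dots,A_t\subseteq\mathbb Z^{d_i}$.

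Write $W^{\mathbb Z}$ for $W\cap\mathbb Z^{d_i}$, and $\mathbb NA$ for the monoid generated by $A$. We require for each side $i$:

**(Z1)** $\nu W_\ell^{\mathbb Z}\subseteq\mathbb NA_\ell+W_{\ell-1}$ for all $\ell\in[1,t]$.

**(Z2)** For each $\ell$ and each $a\in A_\ell$, some loop bundle has all its $i$-paths with effects in $a+W_{\ell-1}$.

**(Z3)** All $i$-paths of all loop bundles have effects in $W_t$. All $i$-paths of the concatenation $X_1\cdots X_p$ have effects in $e\nu^tW_t^{\mathbb Z}$.

By Parikh's theorem [21], the effects of a regular set of paths form an effectively semilinear set. Conditions (Z1)–(Z3) are therefore decidable in Presburger arithmetic.

**Lemma 5.2.** *If there is a certificate, then $L_1,\dots,L_m$ are inseparable.*

*Proof.* Fix $k$ and a corresponding $T\ge1$. Choose a $k$-path in each bundle, and let $y_1,\dots,y_q$ be those chosen in the loop bundles. Fix a side $i$, and let $\Lambda$ be the monoid generated by the effects $\Delta(y_{1,i}),\dots,\Delta(y_{q,i})$.

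We show $\nu^\ell W_\ell^{\mathbb Z}\subseteq\Lambda$ by induction on $\ell$. The case $\ell=0$ is trivial. Let $z\in W_\ell^{\mathbb Z}$ with $\ell\geq1$. By (Z1) and (Z2), we have $\nu z=z_1+z_2$ with $z_1\in\Lambda$ and $z_2\in W_{\ell-1}$. The vector $z_2$ is integral. Hence $\nu^\ell z=\nu^{\ell-1}z_1+\nu^{\ell-1}z_2\in\Lambda$.

Let $b$ be the effect on side $i$ of the path chosen in $X_1\cdots X_p$. Let $N=Te\nu^t$. By (Z3), the vector $b+N\sum_j\Delta(y_{j,i})$ lies in $e\nu^tW_t^{\mathbb Z}$, so its negative lies in $e\Lambda$. Thus there are $n_j\in\mathbb N$ with
$$b+\sum_j(N+en_j)\,\Delta(y_{j,i})=0.$$

Insert $N+en_j$ copies of each $y_{j,i}$ at the place $s_r$ of its bundle, using the same order of loops on all sides. This gives a $\mathbb Z$-run on each side. The exponents depend on the side, but all of them are multiples of $e$ and at least $T$. The labels are therefore pairwise $\equiv_k$-equivalent. ∎

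**Finding the loops.** Assume now that $L_1,\dots,L_m$ are inseparable. Let $\pi$ be a limit path whose components are $\mathbb Z$-runs, lifted to a chart.

Choose a factorization $\pi=\xi_1\cdots\xi_p$ for which the set $S$ of joint chart states at its cut points, including both ends, is maximal under inclusion. Then every refinement of this factorization cuts only at states in $S$. A *piece* is a factor of such a refinement.

**Lemma 5.3.** *Let $i$ be a side, let $W\subsetneq U_i(\pi)$ be a subspace, and let $P$ be an integer matrix with kernel $W$. Define the weight of a joint path $\tau$ as $P\Delta(\tau_i)$. There is a non-empty finite family of limit loops at states in $S$ such that:*

1. *the weights of their prefixes are bounded;*
2. *their weights are non-zero, and some combination of these weights with positive coefficients is zero.*

*Proof.* Call a piece *tame* if the weights of its prefixes are bounded. Its own weight is then constant. Let $H$ be the weighted graph on $S$ that has an edge from $s$ to $t$ of weight $a$ whenever there is such a tame piece. It may have infinitely many edges. Every closed walk in $H$ yields a limit loop satisfying (1), with the same weight.

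Suppose the lemma fails. Then no non-empty finite family of non-zero weights of closed walks has a vanishing positive combination.

For $s,t\in S$, there is at most one $a$ such that some walk from $s$ to $t$ of weight $a$ extends to a closed walk of weight $0$. Indeed, two different values $a,a'$ would yield closed walks of weights $a-a'$ and $a'-a$. Choose $E>0$ larger than the norms of these finitely many vectors. Let $F$ bound the norm of the weight of a single edge of the VASS.

Split the $i$-th component of each $\xi_r$ greedily from the left into *leaps*. A leap ends as soon as its weight has norm at least $E$, and there may be a remainder that never reaches this norm. The prefix weights of $\pi$ are unbounded, because $P$ does not vanish on $U_i(\pi)$. So the total number of leaps is unbounded.

Let $H'$ be the finite subgraph of $H$ formed by the edges whose weights have norms in $[E,E+F]$. By the choice of $E$, every simple cycle of $H'$ has non-zero weight. By our assumption and Gordan's theorem of the alternative, some linear form $\lambda$ is at least $1$ on the weights of all these cycles. Decomposing walks into simple cycles and a simple path, we find an $N\ge1$ such that $\lambda$ is at least $1$ on every walk with $N$ edges in $H'$.

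For almost all $n$, the form $\lambda$ is at least $1$ on the weight of *every* sequence of $N$ consecutive leaps within one $\xi_r$. Otherwise, choose an offending sequence for almost every $n$ and cut at the endpoints of its leaps, using Lemma 3.1. This gives $N$ consecutive tame pieces. They form a walk in $H'$ on which $\lambda$ is less than $1$, which is impossible.

Now group the leaps of each $\xi_r$ into sequences of length $N$. There are unboundedly many groups, and what is left over has bounded weight. Hence $\lambda$ is unbounded on the weight of $\pi$. But this weight is $0$, a contradiction. ∎

**Lemma 5.4.** *If $L_1,\dots,L_m$ are inseparable, then there is a certificate.*

*Proof.* For each side $i$, start with $W_0=0$. While $W_{\ell-1}\ne U_i(\pi)$, apply Lemma 5.3 to $W_{\ell-1}$. Modulo $W_{\ell-1}$, the effects of the resulting loops on side $i$ are constant. Let $A_\ell$ contain an integer representative of each, and let $W_\ell$ be the span of $W_{\ell-1}$ and $A_\ell$.

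By (C1), we have $W_\ell\subseteq U_i(\pi)$. By Lemma 5.3(2), we have $W_\ell\supsetneq W_{\ell-1}$. The process therefore ends with $W_t=U_i(\pi)$.

Lemma 5.3(2) also shows that, modulo $W_{\ell-1}$, the monoid $\mathbb NA_\ell$ is a group. This group has finite index in the image of $W_\ell^{\mathbb Z}$. Taking for $\nu$ a common multiple of these indices gives (Z1).

Each loop found for side $i$ yields a loop bundle. Its $i$-paths are the cycles in the chart, at the same state, that obey the same bound on prefix weights and have the same weight. This is a regular set. On every other side, the bundle contains all cycles in the chart at the corresponding state. The limit loop itself shows that this tuple is a bundle. Condition (Z2) holds by construction, and the first half of (Z3) follows from (C1).

Finally, let the $i$-paths of $X_r$ be the paths in the chart that have the same endpoints as the $i$-th component of $\xi_r$ and the same effect modulo $e\nu^t$. The limit path $\xi_r$ shows that $X_r$ is a bundle. Since $\Delta(\pi_i)=0$, every $i$-path of $X_1\cdots X_p$ has an effect divisible by $e\nu^t$. By (C1), this effect lies in $U_i(\pi)=W_t$. This is the second half of (Z3).

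Projecting all paths from the chart to the given VASS yields the certificate. ∎

Enumerating certificates semi-decides inseparability, by Lemmas 5.2 and 5.4. With Lemma 2.3, this proves Theorem 5.1.

*Proof of Theorem 1.1.* The star-free languages form a concatenation variety of finite exponent. Apply Theorems 2.2, 5.1 and 4.1 in this order. Lemma 2.3 supplies the separators. ∎

Other classes follow in the same way. For a variety $\mathbf H$ of finite groups, let $\overline{\mathbf H}$ be the class of regular languages whose syntactic monoid has all its subgroups in $\mathbf H$. This is a concatenation variety. If membership in $\mathbf H$ is decidable, then so is $\mathsf{Sep}(\overline{\mathbf H},\mathsf{REG})$ [8].

**Corollary 5.5.** *If $\mathbf H$ has decidable membership and its groups have bounded exponent, then $\mathsf{Sep}(\overline{\mathbf H},\mathsf{VASS})$ is decidable.*

## 6 Conclusion

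We have shown that first-order separability is decidable for VASS languages. More generally, for concatenation varieties of finite exponent, separability is decidable for VASS exactly when it is decidable for regular languages.

The proof works because closure under concatenation lets us align indistinguishable runs at any fixed number of positions. This is much weaker than a product construction, but it suffices to find loops that all runs can repeat together. The counters are then repaired on each side by insertions that the separators cannot detect. The counterexamples of [26] escape this argument because they accept by numerical predicates for which no such repair is available.

Our algorithm consists of two searches and gives no complexity upper bound. The problem is Ackermann-hard, since $L$ is separable from $\Sigma^*$ exactly when $L$ is empty, and VASS emptiness is Ackermann-hard [6]. We leave open whether this bound is tight. We also leave open first-order logic with modular counting quantifiers, which does not have finite exponent. By Theorem 4.1, it suffices to settle that case for integer VASS.
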